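# Exact Energy Transfers in Fluid Turbulence of Large Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy transfers in turbulence are usually computed to first order in perturbation theory, with an assumed spectrum. We compute them to all orders for the randomly forced Navier–Stokes equation in the limit of large space dimension $d$. For every band-limited isotropic forcing and every Reynolds number, the mode-to-mode transfer is the time integral of a product of two positive Lagrangian spectra, and it always goes to the larger wavenumber. At high Reynolds number the shell-to-shell transfer, the flux and the eddy viscosity have closed forms. We also obtain the fluctuations of the small-scale energy at order $1/d$ and find them to be intermittent.

## I. INTRODUCTION

When a fluid is stirred at large scales and its Reynolds number is high, nonlinear interactions carry the supplied energy to small scales, where viscosity removes it. Kolmogorov's four-fifth law [1,2] fixes the rate of this cascade. It does not tell us which Fourier modes give energy to which. That information is contained in the mode-to-mode transfer of Dar, Verma and Eswaran [3].

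Field theory has provided this transfer to first order. The calculation, reviewed by Verma [4], assumes Kolmogorov's spectrum and quasi-Gaussian modes that relax at a rate set by a renormalized viscosity. It yields Kolmogorov's constant and a forward, local shell-to-shell transfer in three dimensions, and it has been carried out for general $d$ [4–6]. Vertex corrections are omitted, although nothing makes them small.

Here we remove these assumptions in the limit $d\to\infty$. *We obtain the following quantities to all orders:*

1. The mode-to-mode transfer for any Reynolds number, Eq. (16). This is our main result. It implies that the transfer between any two shells is forward.
2. The spectrum and the flux in the inertial and dissipation ranges, Eqs. (21) and (23). The inertial-range spectrum is $k^{-2}$.
3. The inertial-range shell-to-shell transfer, Eq. (25). The modes below $K_1$ give to the modes above $K_2\ge K_1$ the fraction $(2/\pi)\arcsin(K_1/K_2)$ of the flux.
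4. The fluctuations of the energy above a wavenumber $K$, Eq. (30). At order $1/d$ the flatness grows as $K^2$.

The limit is taken in each order of the perturbation series, and the series is then summed (Sec. II C). We make no claim about $d=3$.

Large $d$ was first studied by Fournier, Frisch and Rose [7], to whom the right-angled triads of the lowest order go back. They found that the pressure remains important and that the series does not close. Adzhemyan et al. [8] showed that most diagrams for the response function vanish. We use their splitting of the vertex and their observation that independent wavevectors become orthogonal. Their approach has now reached five loops for power-law forcing [9], where a formulation for large-scale forcing is left open. These authors expect intermittency to be suppressed at large $d$. Falkovich, Fouxon and Oz [10] argued heuristically that the pressure becomes negligible and that the scaling is that of Burgers turbulence.

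Our method also draws on the stochastic Lagrangian representation of viscous flow [11], on particle dispersion in many dimensions [12], and on the dominance of trees in other high-dimensional problems [13]. The large-$d$ solution of potential Burgers turbulence [14] concerns a different problem.

Section II defines the quantities, and Sec. III sums the series. Section IV derives the mode-to-mode transfer. Section V evaluates it at high Reynolds number, and Sec. VI treats the fluctuations. The diagrams are selected in the Appendix.

## II. GOVERNING EQUATIONS

### A. The forced flow

We consider the steady state of

$$\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u=-\nabla\mathcal P+\nu\nabla^2\mathbf u+\mathbf f,\qquad \nabla\cdot\mathbf u=0 \tag{1}$$

in $\mathbb R^d$, reached from rest in the distant past. The force is Gaussian, with zero mean and

$$\langle f_i(\mathbf x,t)f_j(\mathbf x',t')\rangle=g\,\delta(t-t')\int\phi(dm)\;\overline{P_{ij}(\mathbf k)\,e^{i\mathbf k\cdot(\mathbf x-\mathbf x')}} . \tag{2}$$

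Here $P_{ij}=\delta_{ij}-k_ik_j/k^2$, and the bar is the average over the sphere $k^2=m$. The measure $\phi$ is positive, finite, independent of $d$, and supported in an interval $[m_-,m_+]$ with $m_->0$. We define

$$F(y)=g\int e^{-my}\phi(dm),\qquad \Pi=F(0)/2 . \tag{3}$$

Energies and transfers are counted per velocity component. At large $d$, $\Pi$ is the energy supply rate.

### B. Spectrum and mode-to-mode transfer

In a triad $\mathbf k'+\mathbf p+\mathbf q=0$, with $\mathbf k'=-\mathbf k$, the giver $\mathbf p$ passes energy to the receiver $\mathbf k$ through the mediator $\mathbf q$ at the rate [3]

$$S(\mathbf k'|\mathbf p|\mathbf q)=-\Im\{[\mathbf k'\cdot\mathbf u(\mathbf q)]\,[\mathbf u(\mathbf k')\cdot\mathbf u(\mathbf p)]\}. \tag{4}$$

It is convenient to take Laplace transforms in the squared wavenumbers. Let "field $i$" be the filtered velocity $\mathbf u_{\alpha_i}=e^{\alpha_i\nabla^2}\mathbf u$, with $\alpha_i\ge0$, and put $\lambda_{ij}=\alpha_i+\alpha_j$. The spectrum $E(k)$ and the mean transfer are then determined by

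$$Q_{12}=\frac1d\,\mathbf u_{\alpha_1}\cdot\mathbf u_{\alpha_2},\qquad \langle Q_{12}\rangle=2\int e^{-\lambda_{12}k^2}E(k)\,dk, \tag{5}$$

$$\mathcal T=-\frac1d\langle\mathbf u_{\alpha_1}\cdot(\mathbf u_{\alpha_3}\cdot\nabla)\mathbf u_{\alpha_2}\rangle=\frac1d\sum_{\rm triads}\langle S(\mathbf k'|\mathbf p|\mathbf q)\rangle\,e^{-\alpha_1k^2-\alpha_2p^2-\alpha_3q^2}. \tag{6}$$

### C. Meaning of the limit

We expand each average in powers of $g$, which gives Wyld's series [15] in the Reynolds number. We let $d\to\infty$ in each coefficient. The limiting series will be shown to converge for small $g$ and to continue analytically to every $g>0$. This continuation is what we call the value at $d=\infty$. The limit $\nu\to0$ is taken last.

This is the usual sense of a large-$N$ solution in field theory. We do not prove that solutions of Eq. (1) at finite $d$ converge to it.

## III. SUMMATION OF THE PERTURBATION SERIES

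### A. Equations at infinite dimension

We call each force factor in a diagram a *leaf*. One leaf of each field, the *root*, carries the vector index of that field. The polarization of every other leaf is contracted with the wavevector of another leaf, its *parent*. Averaging joins the leaves in pairs. A pair $A=\{a,\bar a\}$ has a common forcing time and wavevectors $\pm\mathbf k_A$, with $k_A^2=m_A$. The summation has five steps.

1. The Appendix shows that only *matched* diagrams survive. In these, the two roots are paired, and the children of every pair are paired among themselves. The projectors drop out, and the wavevectors of different pairs are orthogonal. We may therefore generate the surviving terms from $\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=\nu\nabla^2\mathbf v+\mathbf f$, with $\delta_{ij}$ in place of $P_{ij}$ in Eq. (2).

2. Let $\tau$ be the backward time and $\mathbf W$ a Brownian motion. For this equation the Feynman–Kac formula gives
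$$\mathbf X(\tau)=\mathbf x-\int_0^\tau\mathbf V\,d\tau'+\sqrt{2\nu}\,\mathbf W(\tau),\qquad \mathbf V(\tau)\equiv\mathbf v(\mathbf X(\tau),-\tau)=\mathbb E'\!\int_\tau^\infty\mathbf f(\mathbf X'(\tau'),-\tau')\,d\tau' . \tag{7}$$
The path $\mathbf X'$ follows $\mathbf X$ up to time $\tau$. After that it is driven by fresh noise, over which $\mathbb E'$ averages. We write each force in Fourier modes and expand $\exp(-i\mathbf k_a\cdot\int\mathbf V)$. Every factor $\mathbf k_a\cdot\mathbf V(\tau_1)$ creates a child of $a$, whose path branches from that of $a$ at time $\tau_1$. Iteration reproduces the series, with the same parents, since a parent is identified by the contraction of the polarization.

3. Orthogonal wavevectors add in squares. Hence the Brownian averages and the filters factorize over the pairs. A pair forced at time $\tau$ receives $e^{-m_A(\lambda_{ij}+2\nu\tau)}$ if its leaves belong to different fields $i$ and $j$. It receives $e^{-2\nu m_A(\tau-\beta)}$ if they belong to one field and their paths separate at time $\beta$.

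4. The children of $A$ come from $\exp(-i\mathbf k_A\cdot\boldsymbol\Delta)$, where $\boldsymbol\Delta=\int_0^\tau(\mathbf V^a-\mathbf V^{\bar a})\,d\tau'$. Let $[V(\tau_1)V(\tau_2)]$ denote the weight of one pair of children, summed over its forcing time, its wavenumber and all its descendants. Each such pair also brings the factor $\mathbf k_A\cdot\mathbf k_A=m_A$. By Wick's theorem the sum over children is $\exp(-\tfrac12m_A[\Delta\Delta])$. Thus $A$ and its descendants have a weight of the form $e^{-m_AY}$, and integration over $m_A$ gives $F(Y)$. We write $Y=y_\lambda(\tau)$ for a pair joining different fields, with $\lambda=\lambda_{ij}$, and $Y=Y^\beta(\tau)$ for a pair within one field.

5. Children that branch at $\tau_1$ and $\tau_2$ can be forced at any time beyond $\tau_M=\max(\tau_1,\tau_2)$. Their weight is $\int_{\tau_M}^\infty F(y_\lambda)$ if they belong to different fields. Within one field it is $\int_{\tau_M}^\infty F(Y^{\min(\beta,\tau_1,\tau_2)})$, with $\beta$ omitted if they have the same parent. For a pair $A$ within one field, the terms of $[\Delta\Delta]$ therefore cancel unless $\tau_1,\tau_2>\beta$. What remains is the recursion for $y_0$ with the origin of time moved to $\beta$. By induction on the order in $g$, $Y^\beta(\tau)=y_0(\tau-\beta)$.

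Collecting these weights, we obtain $\langle Q_{12}\rangle\to c_{\lambda_{12}}(0)$, where

$$c_\lambda(\tau)=\int_\tau^\infty F(y_\lambda(\tau'))\,d\tau', \tag{8}$$

$$y_\lambda(\tau)=\lambda+2\nu\tau+\int_0^\tau\!\!\int_0^\tau\big[c_0(|\tau_1-\tau_2|)-c_\lambda(\tau_M)\big]\,d\tau_1d\tau_2 . \tag{9}$$

Physically, $c_\lambda(\tau)$ correlates the present velocity with that of a diffusing fluid particle a time $\tau$ earlier.

### B. Solution for all Reynolds numbers

Dots denote derivatives in $\tau$. For $\lambda=0$, two differentiations of Eq. (9) give

$$\ddot y_0=2\tau F(y_0),\qquad y_0(0)=0,\qquad \dot y_0(0)=2\nu . \tag{10}$$

The solution is global, and $\dot y_0$ increases from $2\nu$ to a finite limit. With $z=y_\lambda-y_0$ and $D_\lambda=c_0-c_\lambda$, the remaining equations are

$$z(\tau)=\lambda+\int_0^\tau2\tau' D_\lambda(\tau')\,d\tau',\qquad D_\lambda(\tau)=\int_\tau^\infty[F(y_0)-F(y_0+z)]\,d\tau' . \tag{11}$$

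*Existence and uniqueness.* Equation (11) defines a map of the bounded continuous functions $z\ge0$ into themselves. We have $|F'(y_0+z)|\le|F'(y_0)|$, and by Eq. (10),

$$\int_0^\tau2\tau_1\int_{\tau_1}^\infty|F'(y_0)|\,\dot y_0\,d\tau_2\,d\tau_1=\dot y_0(\tau)-2\nu .$$

So the map is a contraction in the norm $\sup|z|/\dot y_0$, with constant $1-2\nu/\dot y_0(\infty)<1$.

*Analyticity.* The function $F$ is entire and decays exponentially as $\Re y\to\infty$. Hence Eqs. (10) and (11) are analytic fixed-point problems for the bounded functions $\dot y_0$ and $z$. Their linearizations are invertible: the first is of Volterra type, and the second is covered by the bound above. By the implicit function theorem, the solution is analytic near every $g\ge0$ and $\lambda\ge0$. Moreover, $c_\lambda$ and $\partial_\lambda c_\lambda$ decay exponentially in $\tau$, locally uniformly in these parameters. This gives the convergence and continuation stated in Sec. II C, for $c_\lambda$ and for the integrals of it that appear below.

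*Positivity.* We use standard facts about Bernstein functions [16], which are nonnegative functions with a completely monotone derivative. They are closed under positive combinations and pointwise limits. If $z(\lambda)$ is one, then so is $1-e^{-mz}$, and $e^{-mz}$ is the Laplace transform of a positive measure. Iterating Eq. (11) from $z=\lambda$ shows that $z$ is a Bernstein function of $\lambda$. Equation (8) then gives

$$c_\lambda(\tau)=2\int e^{-\lambda k^2}E(k,\tau)\,dk,\qquad E(k,\tau)\ge0 . \tag{12}$$

We call the measure $E(k,\tau)\,dk$ the Lagrangian spectrum. At $\tau=0$ it is the energy spectrum.

Equation (10) can be tested against the multiloop literature. Power-law forcing, which lies outside our hypotheses, corresponds formally to $F\propto y^{\varepsilon-2}$. Then $y_0\propto\tau^a$ with $a=3/(3-\varepsilon)$, and perturbations $\tau^b$ obey $b(b-1)=(\varepsilon-2)a(a-1)$. For the root $b$ near 1, the correction exponent is

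$$2-\frac{2b}{a}=2\varepsilon+\tfrac23\varepsilon^2+\tfrac{10}9\varepsilon^3+\tfrac{56}{27}\varepsilon^4+\tfrac{340}{81}\varepsilon^5+\dots$$

All five coefficients agree with Ref. [9]. We use this only as a check.

### C. Two identities

Let $\Phi(y)=\int_0^yF$. Equations (10) and (11) give

$$\frac{d}{d\tau}\big[\Phi(y_\lambda)-\Phi(y_0)-D_\lambda\dot y_0-\tau D_\lambda^2\big]=-D_\lambda^2 .$$

Integrating over $\tau$, we find

$$\Phi(\lambda)=2\nu D_\lambda(0)+\int_0^\infty D_\lambda^2\,d\tau . \tag{13}$$

Next, add a small term $\int_0^\tau j$ to the right side of Eq. (9), holding $c_0$ fixed. The first-order changes obey $\delta\dot y=j-2\tau\,\delta c$ and $\delta\dot c=-F'(y_\lambda)\,\delta y$, with $\delta y(0)=\delta c(\infty)=0$. The derivatives $\partial_\lambda y_\lambda$ and $\partial_\lambda c_\lambda$ obey the same system with $j=0$ and $\partial_\lambda y_\lambda(0)=1$. Hence the $\tau$-derivative of $\delta c\,\partial_\lambda y_\lambda-\delta y\,\partial_\lambda c_\lambda$ is $-j\,\partial_\lambda c_\lambda$, and

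$$\delta c_\lambda(0)=\int_0^\infty j(\tau)\,\partial_\lambda c_\lambda(\tau)\,d\tau . \tag{14}$$

## IV. MODE-TO-MODE ENERGY TRANSFER

In Eq. (6) the roots of fields 1 and 2 are paired. The gradient acts on some leaf $a$ of field 2 and gives the factor $i\mathbf k_a\cdot\mathbf V^{(3)}(0)$. Thus the root of field 3 is a child of $a$. Field 3 consists of later generations than $a$, so the partner $\bar a$ lies in field 1 or field 2.

In a matched diagram, the root of field 3 must be paired with another child of $A=\{a,\bar a\}$, taken from $\exp(-i\mathbf k_a\cdot\boldsymbol\Delta)$. This multiplies the weight of $A$ by $m_A[V^{(3)}(0)\Delta]$. By step 5 above, this factor vanishes if $\bar a$ lies in field 2. If $\bar a$ lies in field 1, it equals

$$m_A\int_0^\tau(c_{\lambda_{23}}-c_{\lambda_{13}})\,d\tau' .$$

The pair $A$ may belong to any generation, and all its ancestors also join fields 1 and 2. Summing over the position of $A$ therefore gives the linear response of $c_{\lambda_{12}}(0)$ to the source $j=c_{\lambda_{13}}-c_{\lambda_{23}}$. With Eq. (14) and the minus sign in Eq. (6),

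$$\mathcal T\to\int_0^\infty(-\partial_\lambda c_{\lambda_{12}})\,(c_{\lambda_{13}}-c_{\lambda_{23}})\,d\tau . \tag{15}$$

We invert the transform using Eq. (12). The first term is a positive measure on the triads with $k^2=p^2+q^2$. The second is its negative with $k$ and $p$ exchanged, so it describes the same transfer as seen from the other mode. Hence *the modes in $(p,p+dp)$ give energy, through mediators in $(q,q+dq)$, to the modes with $k=\sqrt{p^2+q^2}$ at the rate*

$$\boxed{\;dT=4p^2\left[\int_0^\infty E(p,\tau)\,E(q,\tau)\,d\tau\right]dp\,dq\;} \tag{16}$$

*and there is no other mean transfer.* Several conclusions follow.

1. At every order, only right-angled triads transfer energy on average, and the mediator is one of the two shorter sides.
2. Since $E(k,\tau)\ge0$, the transfer between any two shells goes to the outer one. This holds for every $\phi$ and every Reynolds number.
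3. At lowest order $E(k,\tau)=E(k)e^{-2\nu k^2\tau}$. The time integral then gives the triad time $1/[\nu(k^2+p^2+q^2)]$ of first-order theory [4]. All higher diagrams, including vertex corrections, are absorbed into $E(k,\tau)$. The result has the form postulated in Lagrangian closures [17], but here it is derived.
4. Equation (15) is consistent with the energy budget. The $\lambda$-derivative of Eq. (13) reads $F(\lambda)+2\nu\,\partial_\lambda c_\lambda(0)+2\mathcal T=0$, with $\alpha_1=\lambda$ and $\alpha_2=\alpha_3=0$. This is the transform of the spectral energy balance. For $K^2>m_+$ the flux is therefore
$$\Pi(K)=\Pi-2\nu\int_0^Kk^2E(k)\,dk . \tag{17}$$

## V. SPECTRUM, FLUX AND SHELL-TO-SHELL TRANSFER AT HIGH REYNOLDS NUMBER

### A. The Lagrangian spectrum

Let $y_*$ solve Eq. (10) with $\nu=0$, and define

$$h(\tau)=\frac{F(y_*(\tau))}{F(0)},\qquad \theta=\int_0^\infty h^2\,d\tau,\qquad k_d=\frac{\sqrt{2\Pi\theta}}{\nu}. \tag{18}$$

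The time $\theta$ depends only on the forcing and is a large-eddy turnover time. Put $\sigma=D_\lambda(0)$. We first show that, as $\nu$ and $\lambda$ tend to zero in any manner,

$$w(\tau)\equiv D_\lambda(\tau)/\sigma\to h(\tau),\qquad 0\le w\le Ce^{-\tau/C}, \tag{19}$$

where $C$ is independent of $\nu$ and $\lambda$.

1. For $\nu\le1$ we have $y_0\le2\tau+F(0)\tau^3/3$. By Eq. (10), $\dot y_0(1)$ is then bounded below, and by convexity $y_0$ grows at least linearly for $\tau\ge1$, uniformly in $\nu$. So $F'(y_0)$ and $c_0$ decay exponentially, uniformly in $\nu$. Also $y_0\to y_*$ locally uniformly.
2. Since $-F(0)\le\dot D_\lambda\le0$, we have $\int D_\lambda^2\ge\sigma^3/3F(0)$. Equation (13) gives $\sigma\to0$. It also gives $\Phi(\lambda)/\sigma\le2\nu+\int\min(\sigma,c_0)\,d\tau\to0$, so $\lambda/\sigma\to0$.
3. Put $\zeta=z/\sigma$. Equation (11) gives $\zeta\le\lambda/\sigma+\tau^2$, $|\dot w|\le|F'(y_0)|\zeta$ and $w(\infty)=0$. This proves the bound in Eq. (19) and shows that the functions $w$ are equicontinuous.
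4. Every limit point obeys $\dot\zeta=2\tau w$ and $\dot w=F'(y_*)\zeta$, with $\zeta(0)=0$ and $w(0)=1$. The unique solution is $w=h$, $\zeta=\dot y_*/F(0)$.

Equation (13) now reads

$$2\Pi\lambda\,(1+o(1))=2\nu\sigma+\theta\sigma^2(1+o(1)).$$

Let $\nu\to0$ and $K\to\infty$ with $K/k_d\to\xi\in[0,\infty)$. Solving the quadratic, we find for each $\ell\ge0$

$$K\,D_{\ell/K^2}(\tau)\to h(\tau)\sqrt{2\Pi/\theta}\,\big(\sqrt{\xi^2+\ell}-\xi\big). \tag{20}$$

To invert this we use

$$\sqrt{\xi^2+\ell}-\xi=\frac1{\sqrt\pi}\int_0^\infty(1-e^{-\ell x^2})\,x^{-2}e^{-\xi^2x^2}dx .$$

The result is

$$E(k,\tau)\simeq h(\tau)\sqrt{\frac{\Pi}{2\pi\theta}}\;k^{-2}\,e^{-k^2/k_d^2}. \tag{21}$$

The precise meaning of Eq. (21) is as follows. In the variable $x=k/K$, the finite measures $(1-e^{-x^2})\,K\,E(k,\tau)\,dk$ converge weakly. Indeed, their Laplace transforms in $x^2$ are half the difference of Eq. (20) at $\ell+1$ and $\ell$. By Eq. (19), their masses decay exponentially in $\tau$, uniformly.

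Thus the small scales keep their Lagrangian memory for the large-eddy time. The triad time is $\theta$ for all triads, whereas first-order theory assumes it to be proportional to $k^{-2/3}$. A constant triad time is known to give a $k^{-2}$ spectrum in model closures [18]. Equation (21) confirms the suggestion of Ref. [10] for the spectrum. It also shows that the Kolmogorov spectrum assumed in large-$d$ first-order calculations [4,7] is not the solution in this limit.

### B. Energy flux

Substitution of Eq. (21) in Eq. (16) gives

$$dT\simeq\frac{2\Pi}{\pi}\,e^{-(p^2+q^2)/k_d^2}\,\frac{dp\,dq}{q^2}. \tag{22}$$

The weak convergence above justifies this on regions where $p/K$ is bounded and $q/K$ is bounded away from zero. The total flux includes mediators of arbitrarily small $q/K$, so we obtain it from Eq. (17) instead:

$$\Pi(K)\simeq\Pi\,\mathrm{erfc}(K/k_d). \tag{23}$$

### C. Shell-to-shell transfer

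In the inertial range, where $\xi=0$, the forcing enters Eq. (22) only through $\Pi$. The transfer from all modes below $K_1$ to all modes above $K_2$ is

$$\Pi(K_1,K_2)=\frac{2\Pi}{\pi}\int_0^{K_1}\frac{dp}{\sqrt{K_2^2-p^2}}=\frac{2\Pi}{\pi}\arcsin\frac{K_1}{K_2}. \tag{24}$$

This follows from Eq. (22) for $K_1<K_2$, and from Eq. (23) for $K_1=K_2$.

Let the $n$th shell be $(k_0s^{n-1},k_0s^n)$, with $s>1$. By inclusion and exclusion, the transfer from shell $m$ to shell $n=m+j$, $j\ge1$, is

$$\boxed{\;\frac{T_{nm}}{\Pi}=\frac2\pi\Big[\arcsin s^{1-j}-2\arcsin s^{-j}+\arcsin s^{-1-j}\Big]\;} \tag{25}$$

We note the following properties.

1. Write $\arcsin x=\sum_{r\ \rm odd}a_rx^r$, where $a_r>0$. The bracket equals $\sum_r a_r\,s^{-r(j-1)}(1-s^{-r})^2$. So for every $s$ the transfer is positive, largest for neighbouring shells, and strictly decreasing in $j$. It decays as $s^{-j}$.
2. For $s=2$ and $j=1,2,3$, Eq. (25) gives $0.494$, $0.091$ and $0.041$.
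3. Put $q/p=\tan\varphi$. The triads with angles below $\varphi$ carry the fraction $(2/\pi)(\varphi+\cot\varphi\,\ln\cos\varphi)$ of the flux. The triads whose smallest wavenumber exceeds half of the middle one therefore carry $(2/\pi)(\tfrac34\ln5-2\ln2+\arctan\tfrac34)\approx30\%$. Kraichnan's closure estimate in three dimensions is 35% [4,19].
4. Define an eddy viscosity [20] by equating the loss from $dp$ to the modes above $K$ with $2\nu(p|K)\,p^2E(p)\,dp$. Then
$$\nu(p|K)=\sqrt{\frac{2\Pi\theta}{\pi}}\;\frac1{\sqrt{K^2-p^2}} . \tag{26}$$
It has a plateau for $p\ll K$ and an inverse square-root cusp at the cutoff.

## VI. FLUCTUATIONS OF THE SMALL-SCALE ENERGY

### A. Covariance at order $1/d$

Let $V_i(\tau)$ be real, centred Gaussian processes with $\langle V_i(\tau_1)V_j(\tau_2)\rangle=c_{\lambda_{ij}}(\tau_M)$. This covariance is positive semidefinite by Eq. (8), because $F(y_\lambda)$ is the Laplace transform in $\lambda$ of a positive measure. Define

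$$I_{ij}(\tau)=\int_0^\tau(V_i-V_j)\,d\tau',\qquad \Xi_{ij}=V_i(0)V_j(0)+\int_0^\infty\partial_\lambda c_{\lambda_{ij}}\,I_{ij}\dot I_{ij}\,d\tau . \tag{27}$$

We claim that, for every Reynolds number,

$$d\;\mathrm{Cov}(Q_{12},Q_{34})\to\mathrm{Cov}(\Xi_{12},\Xi_{34}). \tag{28}$$

Part 3 of the Appendix shows that, in the surviving diagrams, two pairs of leaves (*bridges*) together with their descendants join $Q_{12}$ to $Q_{34}$. On each side, the bridges end either on the two roots or on two children of one matched pair $A$.

By step 5 of Sec. III A, a bridge between fields $i$ and $j$ has the weight $c_{\lambda_{ij}}(\tau_M)$, which is the covariance of the $V$'s. Bridges that end on the roots give the first term of $\Xi$.

Bridges that end on children of $A$ come from the term $-\tfrac12(\mathbf k_A\cdot\boldsymbol\Delta)^2$. They cancel in $\boldsymbol\Delta$ if both leaves of $A$ lie in one field. Otherwise they multiply the weight of $A$ by $-\tfrac12m_AI_{12}^2$, which amounts to adding $\tfrac12I_{12}^2$ to $y_{\lambda_{12}}$. Equation (14) then gives the second term of $\Xi$.

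The two ways of joining the bridge ends are the two Wick contractions in the covariance. Every case carries one factor $1/d$. This establishes Eq. (28).

### B. Flatness in the inertial range

Following Frisch [2], we measure intermittency by the flatness of the high-pass filtered velocity. Let $e_K=|\mathbf u-\mathbf u_\alpha|^2/2d$, with $\alpha=K^{-2}$. Let $U$ be the difference of the processes $V$ for the filters $0$ and $\alpha$, and put $I=\int_0^\tau U$. The covariance of $U$ is $(2D_\alpha-D_{2\alpha})(\tau_M)$. Equation (28) gives

$$d\;\mathrm{Var}\,e_K\to\mathrm{Var}\Big[\tfrac12U(0)^2+\int_0^\infty\partial_\alpha D_\alpha\,I\dot I\,d\tau\Big]. \tag{29}$$

In the inertial range, Eq. (20) yields

$$2D_\alpha-D_{2\alpha}\simeq(2-\sqrt2)\,h\,\sqrt{2\Pi\alpha/\theta},\qquad \partial_\alpha D_\alpha\simeq h\,\sqrt{\Pi/(2\theta\alpha)} .$$

The derivative converges because $D_\alpha$ is concave in $\alpha$. It is bounded by $D_\alpha/\alpha$, so Eq. (19) permits passage to the limit under the integrals.

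The first term in Eq. (29) tends to zero. In the second, the powers of $\alpha$ cancel. After an integration by parts, the variance tends to $(2-\sqrt2)^2\,\Pi^2\Gamma/\theta^2$, where

$$\Gamma=\frac12\int_0^\infty\!\!\int_0^\infty\dot h(t_1)\dot h(t_2)\Big[\int_0^{t_1}\!\!\int_0^{t_2}h(\tau_M)\,d\tau_1d\tau_2\Big]^2dt_1dt_2>0 .$$

Since $\langle e_K\rangle^2\simeq(2-\sqrt2)^2\,\Pi/(2\theta K^2)$, we obtain

$$\lim_{d\to\infty}d\left[\frac{\langle e_K^2\rangle}{\langle e_K\rangle^2}-1\right]\simeq(KL_*)^2,\qquad L_*^2=\frac{2\Pi\Gamma}{\theta}. \tag{30}$$

The length $L_*$ depends only on the forcing. For a Gaussian field the left side equals 2, and under Kolmogorov's similarity hypothesis it would be independent of $K$. For isolated shocks the flatness grows as $K$. Equation (30) shows that large $d$ suppresses the amplitude of intermittency but not its growth with wavenumber.

The correction reaches order one at $KL_*\sim\sqrt d$. Our results do not describe wavenumbers beyond this, so Eq. (30) should not be read as a scaling exponent at fixed $d$.

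## VII. CONCLUSION

In the limit of large dimension we have replaced the first-order, quasi-Gaussian calculation of energy transfers by a summation of all orders. Two conclusions of first-order theory hold: the transfer is forward, and it is local. Both are now contained in Eqs. (16) and (25). The Kolmogorov spectrum assumed in that theory does not hold in this limit, and the fluctuations at order $1/d$ are intermittent. The behaviour beyond $KL_*\sim\sqrt d$ remains open, as does convergence outside perturbation theory.

## APPENDIX: SELECTION OF THE DIAGRAMS

### 1. Structure and bounds

Iteration of Eq. (1) expresses $\mathbf u$ as a sum of binary trees with forces on the leaves. A vertex combines a giver and a mediator into $-iP(\mathbf k)[\mathbf p\cdot\mathbf u(\mathbf q)]\mathbf u(\mathbf p)$, and a line carries $e^{-\nu k^2\Delta t}$. In Eq. (6) we treat $(\mathbf u_{\alpha_3}\cdot\nabla)\mathbf u_{\alpha_2}$ as one tree, whose top vertex has no projector.

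After pairing, $\mathbf k_A=\sqrt{m_A}\,\mathbf n_A$, where the $\mathbf n_A$ are independent, uniformly distributed unit vectors. A diagram containing a line whose wavevector is identically zero vanishes, since $\mathbf p\cdot\mathbf u(\mathbf q)=\mathbf k\cdot\mathbf u(\mathbf q)$. We discard such diagrams.

The vector index of a leaf $a$ runs upward through projectors for as long as its branch is the giver. It either reaches the top, in which case $a$ is the root, or it is contracted with the wavevector $\mathbf p$ of a giver. We expand $\mathbf p$ as a sum over the leaves of that giver, and call the selected leaf the parent $\pi(a)$.

By induction on the number of vertices, all leaves of a branch descend from the leaf whose index leaves that branch. Hence *the projectors met by the index of $a$ involve only the wavevectors of $a$ and its descendants.* Up to a constant, a pair of leaves that are not roots contributes

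$$\mathbf k_{\pi(a)}\cdot M\,\mathbf k_{\pi(\bar a)}, \tag{A1}$$

where $M$ is a product of such projectors for $a$ and $\bar a$. This factor is bounded uniformly in $d$. An index loop can close only through paired roots, and it then gives $d+O(1)$.

The time integrals are bounded by a power of the inverse of the smallest line wavenumber. Each line wavevector has the form $\pm\mathbf k_A+\mathbf b$, with $\mathbf b$ independent of $\mathbf k_A$. Its length is thus at least $\sqrt{m_-}\sin\vartheta$, where $\vartheta$ is the angle between $\mathbf n_A$ and an independent direction. Every negative moment of $\sin\vartheta$ tends to 1 as $d\to\infty$.

Apart from the explicit powers of $d$, a diagram is therefore the average of a function $G$ of the products $\gamma_{AB}=\mathbf n_A\cdot\mathbf n_B$, $A\ne B$. This function is smooth near $\gamma=0$ and has bounded moments for large $d$. The $\gamma_{AB}$ are uncorrelated, have mean zero and variance $1/d$, and are exponentially concentrated. Taylor's formula gives

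$$\langle G\rangle=G(0)+\frac1{2d}\sum_{\{A,B\}}\frac{\partial^2G}{\partial\gamma_{AB}^2}(0)+o(1/d). \tag{A2}$$

### 2. Leading order

To compensate the factor $1/d$ in Eqs. (5) and (6), the two roots must be paired. We call this pair matched. Recursively, a pair is matched if both its leaves are children of one matched pair. Descendants of an unmatched leaf are unmatched. An unmatched leaf with a matched parent is called a *defect*.

Let $a$ be a defect whose parent lies in the pair $A$. The matrix $M$ in Eq. (A1) involves only unmatched wavevectors. At $\gamma=0$ these are orthogonal to $\mathbf k_A$, so the factor reduces to $\pm\mathbf k_A\cdot\mathbf k_{\pi(\bar a)}$. It vanishes, because $\pi(\bar a)\in A$ would make $a$ matched. Hence a surviving diagram has no defects, and all its pairs are matched.

For a matched pair with parents in $A$, the matrix $M$ involves only generations later than $A$. It therefore acts as the identity on $\mathbf k_A$, and the pressure drops out.

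No matched diagram was discarded in part 1. The leaf whose index leaves a branch is the only one of its generation in that branch, so it is paired outside the branch and the line wavevector is not zero. This proves step 1 of Sec. III A.

### 3. Order $1/d$

In $\mathrm{Cov}(Q_{12},Q_{34})$, call the leaves of $Q_{12}$ left and those of $Q_{34}$ right. At least one pair joins the two sides. The prefactor is $d^{-2}$, so at least one index loop must close. There are three cases.

1. *The left roots are paired with the right roots.* There is one loop, and we may set $\gamma=0$. The two root pairs are the bridges. If we declare them matched, part 2 shows that all other pairs are matched.

2. *Only the left roots are paired with each other* (or only the right ones). Again there is one loop, and $\gamma=0$. The right roots are paired with leaves $b$ and $b'$ that are not roots, and a single index chain runs from $\pi(b)$ to $\pi(b')$. The left side has a defect, since the diagram is connected. By the argument of part 2, every defect gives zero unless it is $b$ or $b'$ and both are children of one matched pair $A$. The chain then gives $\pm m_A$. The pairs containing $b$ and $b'$ are the bridges. If we declare them matched, so are all other pairs.

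3. *The roots are paired within each side.* There are two loops. Both sides have defects, so $G(0)=0$. By Eq. (A2) we need only switch on one product $\gamma_{XY}$ at a time. A defect still gives zero unless its parent pair is $X$ or $Y$. Hence $\{X,Y\}=\{A,B\}$, where $A$ is a matched left pair and $B$ a matched right pair. The defects must be children of $A$ paired with children of $B$, and each such pair gives $\pm\mathbf k_A\cdot\mathbf k_B$. Nothing else depends on $\gamma_{AB}$, because no line contains both wavevectors. The second derivative selects exactly two such pairs, which are the bridges, and gives the factor $m_Am_B/d$ up to sign. If we declare them matched, part 2 again applies to the rest.

In all three cases the projectors act trivially, and the remaining weights are evaluated at $\gamma=0$. These are the diagrams summed in Sec. VI A.
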